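\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[hmargin=2.8cm,bmargin=2.8cm,tmargin=3cm]{geometry}

\title{Spherical means and disjointness-preserving intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
Arendt and Kennedy showed that a disjointness-preserving operator between the $C_0$-spaces of two Euclidean domains which intertwines the Laplacians on test functions is assembled from isometries, and that mild further hypotheses then make the domains congruent.

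We give a short proof in which the underlying point map is never differentiated. The operator preserves spherical means of polynomials, and a single quartic polynomial then shows that the point map preserves distances locally.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Drums of different shapes can have the same spectrum. This answer of Gordon, Webb and Wolpert \cite{gww} to the question of Kac \cite{kac} means that a unitary operator $U$ may intertwine the Dirichlet Laplacians of two domains $\Omega_1$ and $\Omega_2$ without being of the form
\begin{equation}
\label{eq:form}
	Uf = c f\circ\tau, \qquad c \in \C\setminus\{0\},\quad \tau \text{ an isometry of } \R^d,\quad \tau(\Omega_2)=\Omega_1.
\end{equation}
In the standard examples, $U$ cuts a function into pieces and superimposes them. Arendt and Kennedy \cite{ak} proved that \eqref{eq:form} is restored when superposition is ruled out, and that unitarity can then be largely dispensed with. Their main theorem \cite[Theorem~1.1]{ak} reads as follows.

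\begin{theorem}
\label{thm:main}
Let $\Omega_1,\Omega_2\subset\R^d$ be bounded open sets with Lipschitz boundary, with $\Omega_1$ connected. Let $U:C_0(\Omega_1)\to C_0(\Omega_2)$ be a non-zero bounded linear operator such that
\begin{itemize}
\item[(a)] $(Uf)\cdot(Ug)=0$ whenever $f,g\in C_0(\Omega_1)$ and $f\cdot g=0$;
\item[(b)] $\Delta(Uf)=U(\Delta f)$ as distributions on $\Omega_2$, for every $f\in C_c^\infty(\Omega_1)$.
\end{itemize}
Then each of the following implies that $U$ has the form \eqref{eq:form}, so that $\Omega_1$ and $\Omega_2$ are congruent:
\begin{itemize}
\item[(1)] $|\Omega_1|=|\Omega_2|$;
\item[(2)] the range of $U$ is dense;
\item[(3)] $\Omega_2$ is connected and has the same first Dirichlet eigenvalue as $\Omega_1$.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof of this theorem, and of its stronger versions for general open sets \cite[Theorems~4.1 and~4.6]{ak}.

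Let us describe the idea. Condition (a) readily gives $Uf=h\cdot(f\circ\tau)$ with continuous $h$ and $\tau$. The real task is to deduce from (b) that $\tau$ is locally an isometry and $h$ is locally constant. In \cite[Lemma~3.3]{ak} this takes four stages. First, Weyl's lemma shows that $h$ and $\tau$ are smooth. Next, the chain rule and a succession of test functions turn (b) into a nonlinear system of differential equations. Then a rigidity theorem for maps with orthogonal Jacobian is quoted from \cite[Proposition~2.3]{arendt02}. A last calculation gives $\nabla h=0$.

We integrate instead. Choose the origins so that $\tau(0)=0$. The spherical means of a function are determined by its value at the centre and the spherical means of its Laplacian. Hence, by induction on the degree, $h\cdot(p\circ\tau)$ and $h(0)p$ have the same spherical means for every polynomial $p$. For $p(x)=(|x|^2-r^2)^2$ this says that
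\begin{displaymath}
	\int_{|z|=r} h(z)\,\bigl(|\tau(z)|^2-r^2\bigr)^2\,\mathrm{d}\sigma(z)=0 .
\end{displaymath}
For small $r$ the weight $h$ stays close to $h(0)\neq0$, so there is no cancellation, and $|\tau(z)|=|z|$. Thus $\tau$ preserves distances locally. No regularity theory, chain rule or differential rigidity theorem is involved.

Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:local} we obtain $h$ and $\tau$ (Lemma~\ref{lem:form}) and carry out the argument just sketched (Lemma~\ref{lem:rigid}). The global statements, including Theorem~\ref{thm:main}, follow in Section~\ref{sec:global}. The variants for Neumann and Robin conditions and for $L^2$-spaces in \cite[Sections~5 and~6]{ak} are not treated here.

This line of research began with Arendt's work on lattice homomorphisms and order isomorphisms which intertwine heat semigroups \cite{arendt01,arendt02}; the calculation in \cite[Lemma~3.3]{ak} comes from \cite{arendt02}. Smooth maps commuting with the Laplacian had been studied earlier by Watson \cite{watson}. For order isomorphisms on compact manifolds there is a short proof by Arendt and ter Elst \cite{ate}. It also differentiates $\tau$, and it relies on compactness to see that the harmonic function $h$ is constant. Lenz, Schmidt and Wirth \cite{lsw} obtain isometries of intrinsic metrics in the non-smooth setting of Dirichlet forms, by potential theory, for order isomorphisms intertwining the full semigroups.

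What is new here, as far as we know, is the proof of Lemma~\ref{lem:rigid}. The mean value identity behind it is classical in nature: it is a consequence of Pizzetti's formula \cite{pizzetti} and a relative of \'Asgeirsson's theorem \cite{asgeirsson}, though we need neither. The representation $Uf=h\cdot(f\circ\tau)$ is well known (see \cite{jarosz}, \cite[Proposition~2.4]{arendt02} and \cite[Lemma~3.1]{ak}), and the passage from local to global in Theorems~\ref{thm:structure} and~\ref{thm:congruence} follows \cite[Section~4]{ak} with some shortcuts. We prove these parts too, so that only textbook facts are assumed.

\section{Notation and definitions}
\label{sec:notation}

Functions are complex-valued and open sets called $\Omega$, $\Omega_1$ or $\Omega_2$ are non-empty. The space $C_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in the supremum norm. We extend its elements by zero, which makes them continuous on all of $\R^d$. An \emph{isometry} is a map $x\mapsto Qx+b$ of $\R^d$ with $Q$ orthogonal. The labels (a) and (b) always refer to the two conditions in Theorem~\ref{thm:main}, which make sense for arbitrary open sets.

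\begin{definition}
An open set $\Omega$ is \emph{regular in topology} if $\interior\overline\Omega=\Omega$. It is \emph{regular in measure} if $|B\setminus\Omega|>0$ for every ball $B$ centred on $\partial\Omega$.
\end{definition}

Sets with Lipschitz boundary have both properties. If $|\Omega|<\infty$, we write $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\ldots$ for the Dirichlet eigenvalues, that is, those of the form $\int_\Omega|\nabla u|^2$ on $H^1_0(\Omega)$, counted with multiplicity. The eigenfunctions are real analytic in $\Omega$, and $L^2(\Omega)$ has an orthonormal basis of them.

Finally, $M_r u$ denotes the mean of $u$ over the sphere $\{|z|=r\}$, which consists of two points if $d=1$. If $u$ and its distributional Laplacian are continuous on the ball $B(0,R)$, then
\begin{equation}
\label{eq:gauss}
	M_r u = u(0)+\int_0^r s^{1-d}\int_0^s t^{d-1}M_t(\Delta u)\,\mathrm{d}t\,\mathrm{d}s, \qquad 0<r<R.
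\end{equation}
For smooth $u$ this is the divergence theorem, $s^{d-1}\frac{\mathrm{d}}{\mathrm{d}s}M_su=\int_0^s t^{d-1}M_t(\Delta u)\,\mathrm{d}t$, integrated once. The general case follows because the mollifications of $u$ and $\Delta u$ converge locally uniformly.

\section{Disjointness-preserving operators and spherical means}
\label{sec:local}

We first translate (a) and (b) into a statement about polynomials. For this the two dimensions need not agree.

\begin{lemma}
\label{lem:form}
Let $\Omega_1\subset\R^{d_1}$ and $\Omega_2\subset\R^{d_2}$ be open, and let $U:C_0(\Omega_1)\to C_0(\Omega_2)$ be a bounded linear operator satisfying {\rm (a)}. On the open set
\begin{displaymath}
	W:=\{y : Uf(y)\neq0 \text{ for some } f\in C_0(\Omega_1)\}\subset\Omega_2
\end{displaymath}
there are continuous maps $h:W\to\C\setminus\{0\}$ and $\tau:W\to\Omega_1$ such that $Uf=h\cdot(f\circ\tau)$ on $W$ for all $f\in C_0(\Omega_1)$. If {\rm (b)} also holds, then, as distributions on $W$,
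\begin{equation}
\label{eq:poly}
	\Delta\bigl(h\cdot(p\circ\tau)\bigr)=h\cdot\bigl((\Delta p)\circ\tau\bigr)\qquad\text{for every polynomial } p.
\end{equation}
\end{lemma}

\begin{proof}
For $y\in W$, the functional $f\mapsto Uf(y)$ is given by a non-zero measure on $\Omega_1$. If its support contained two points, there would be $f$ and $g$, supported in disjoint neighbourhoods of them, with $Uf(y)\,Ug(y)\neq0$, contrary to (a). So the measure is a point mass $h(y)\delta_{\tau(y)}$. The open sets $\{Uf\neq0\}$, $f\in C_c^\infty(\Omega_1)$, cover $W$. On such a set the $j$th coordinate of $\tau$ is $U(x_jf)/Uf$, and $h=Uf/(f\circ\tau)$. Hence $\tau$ and $h$ are continuous.

Given $p$ and $y\in W$, choose $f\in C_c^\infty(\Omega_1)$ equal to $p$ near $\tau(y)$. As $\tau$ is continuous, the two sides of \eqref{eq:poly} equal $\Delta(Uf)$ and $U(\Delta f)$ near $y$, and these agree by (b).
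\end{proof}

The next lemma is the heart of the matter.

\begin{lemma}
\label{lem:rigid}
Let $\omega\subset\R^d$ be open and connected, and let $h:\omega\to\C\setminus\{0\}$ and $\tau:\omega\to\R^d$ be continuous maps satisfying \eqref{eq:poly} on $\omega$. Then $h$ is constant and $\tau$ is the restriction of an isometry.
\end{lemma}

\begin{proof}
Two isometries which agree on a non-empty open set are equal. Since $\omega$ is connected, it therefore suffices to prove the assertion on some ball $B=B(y_0,\rho)$ around each $y_0\in\omega$. Dividing $h$ by a constant, we may assume that $h(y_0)=1$. Choose $\rho$ so small that $B(y_0,3\rho)\subset\omega$ and $\re h>0$ on $B(y_0,3\rho)$.

1. Let $y\in B$. The hypothesis \eqref{eq:poly} is unaffected by translations of the source and of the target, so we may assume that $y=0$ and $\tau(y)=0$. We claim that for every polynomial $p$,
\begin{equation}
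\label{eq:means}
	M_r\bigl(h\cdot(p\circ\tau)\bigr)=h(0)\,M_r p,\qquad 0<r<2\rho.
\end{equation}
This is trivial for $p=0$, and by induction on the degree we may assume it for $\Delta p$. By \eqref{eq:poly}, the Laplacians of $h\cdot(p\circ\tau)$ and $h(0)p$ then have the same spherical means. The two functions also agree at $0$, so \eqref{eq:gauss} gives \eqref{eq:means}.

2. Fix $0<r<2\rho$ and take $p(x)=(|x|^2-r^2)^2$. Then $M_rp=0$, and the real part of \eqref{eq:means} is
\begin{displaymath}
	M_r\bigl((\re h)\,(|\tau|^2-r^2)^2\bigr)=0.
\end{displaymath}
Since $\re h>0$ and the integrand is continuous, $|\tau(z)|=r$ whenever $|z|=r$. Undoing the translations, we have shown that $|\tau(z)-\tau(y)|=|z-y|$ for all $y,z\in B$.

3. Now translate so that $y_0=0$ and $\tau(y_0)=0$. By Step~2 and polarisation, $\tau(y)\cdot\tau(z)=y\cdot z$ on $B$. For a fixed $0<\varepsilon<\rho$, the vectors $v_j:=\tau(\varepsilon e_j)/\varepsilon$ thus form an orthonormal basis, and $\tau(z)\cdot v_j=z_j$. So $\tau$ coincides on $B$ with an orthogonal map $Q$. Applying \eqref{eq:means} to $p\circ Q^{-1}$, which has the same spherical means as $p$, we get $M_r\bigl((h-1)p\bigr)=0$ for all polynomials $p$ and all $0<r<\rho$. By the Weierstrass approximation theorem, $h=1$ on $B$.
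\end{proof}

\begin{example}
Step~1 uses that source and target have the same dimension, since \eqref{eq:gauss} depends on $d$. This is essential. For $\Omega_1=(1,2)$ and $\Omega_2=\{y\in\R^3:1<|y|<2\}$, the operator $Uf(y)=f(|y|)/|y|$ satisfies (a) and (b), but its weight is not constant.
\end{example}

\section{Operators intertwining Laplacians on $C_0$ and congruence of domains}
\label{sec:global}

We can now describe all operators satisfying (a) and (b), with no assumption of boundedness or regularity on the sets. This is \cite[Theorem~4.1]{ak}.

\begin{theorem}
\label{thm:structure}
Let $\Omega_1,\Omega_2\subset\R^d$ be open, with $\Omega_1$ connected, and let $U:C_0(\Omega_1)\to C_0(\Omega_2)$ be a non-zero bounded linear operator satisfying {\rm (a)} and {\rm (b)}. Then there are a non-empty, at most countable family of disjoint connected open sets $\omega_i\subset\Omega_2$, isometries $\tau_i$ with $\tau_i(\omega_i)=\Omega_1$, and constants $c_i\in\C\setminus\{0\}$ such that, for every $f\in C_0(\Omega_1)$,
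\begin{equation}
\label{eq:structure}
	Uf=c_i\,f\circ\tau_i\ \text{ on }\omega_i,\qquad Uf=0\ \text{ outside }\textstyle\bigcup_i\omega_i.
\end{equation}
\end{theorem}

\begin{proof}
Let the $\omega_i$ be the connected components of the non-empty open set $W$ of Lemma~\ref{lem:form}. Lemmas~\ref{lem:form} and~\ref{lem:rigid} give \eqref{eq:structure}, with $\tau_i(\omega_i)$ a non-empty open subset of $\Omega_1$. As $\Omega_1$ is connected, it remains to see that this subset is relatively closed.

So let $y\in\overline{\omega_i}$ with $\tau_i(y)\in\Omega_1$, and choose $f\in C_0(\Omega_1)$ with $f(\tau_i(y))=1$. The functions $Uf$ and $c_if\circ\tau_i$ are continuous on $\R^d$ and agree on $\omega_i$, so $Uf(y)=c_i\neq0$. Hence $y\in W\cap\overline{\omega_i}=\omega_i$.
\end{proof}

Congruence is now a matter of showing that one copy of $\Omega_1$ fills $\Omega_2$. The following criteria are those of \cite[Theorem~4.6]{ak}.

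\begin{theorem}
\label{thm:congruence}
In the setting of Theorem~\ref{thm:structure}, each of the following implies that $U$ has the form \eqref{eq:form}:
\begin{itemize}
\item[(1)] $\Omega_1$ is regular in measure and $|\Omega_1|=|\Omega_2|<\infty$;
\item[(2)] the range of $U$ is dense;
\item[(3)] $\Omega_1$ is regular in topology, $\Omega_2$ is connected, both have finite measure, and $\lambda_k(\Omega_1)=\lambda_k(\Omega_2)$ for some $k\geq1$;
\item[(4)] $\Omega_2$ is connected, regular in measure and of finite measure, and some non-zero bounded linear operator $\widetilde U:C_0(\Omega_2)\to C_0(\Omega_1)$ satisfies {\rm (a)} and {\rm (b)} with the two sets exchanged.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} consists of cases (1), (2) and (3), with $k=1$, for bounded Lipschitz sets. The plainly necessary hypothesis $U\neq0$ is explicit in \cite[Theorem~4.1]{ak} and tacit in \cite[Theorem~1.1]{ak}. The connectedness of $\Omega_2$ in (3) is assumed in \cite[Theorem~1.1]{ak}, but is not repeated in the arXiv text of \cite[Theorem~4.6(b)]{ak}. It cannot be omitted: let $\Omega_1$ be a ball, $\Omega_2$ the union of $\Omega_1$ and a distant translate, $U$ the extension by zero, and $k=1$.
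\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Fix one of the sets $\omega=\omega_i$. Being congruent to $\Omega_1$, it has the same measure, regularity and eigenvalues. We have to show that $\omega=\Omega_2$.

(1) Here $|\Omega_2\setminus\omega|=0$. A point of $\Omega_2\setminus\omega$ would thus be the centre of a ball $B$ with $|B\setminus\omega|=0$. It would then lie on $\partial\omega$, contradicting regularity in measure.

(2) No non-zero bounded functional vanishes on the range of $U$. By \eqref{eq:structure}, evaluation at a point of $\Omega_2\setminus\bigcup_j\omega_j$ would be such a functional. So would $g\mapsto c_j\,g(\tau_i^{-1}(x))-c_i\,g(\tau_j^{-1}(x))$, for any $j\neq i$ and $x\in\Omega_1$. Hence $\Omega_2=\bigcup_j\omega_j=\omega$.

(3) Put $\lambda:=\lambda_k(\omega)=\lambda_k(\Omega_2)$, and let $(\varphi_j)$ be an orthonormal basis of eigenfunctions on $\Omega_2$ belonging to $(\lambda_j(\Omega_2))$. The first $k$ eigenfunctions on $\omega$, extended by zero, span a $k$-dimensional subspace of $H^1_0(\Omega_2)$. It contains some $u\neq0$ orthogonal to $\varphi_1,\ldots,\varphi_{k-1}$, and
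\begin{displaymath}
	0\geq\|\nabla u\|_2^2-\lambda\|u\|_2^2=\sum_{j\geq k}\bigl(\lambda_j(\Omega_2)-\lambda\bigr)\,|\langle u,\varphi_j\rangle|^2 .
\end{displaymath}
No term of the sum is negative, so all vanish, and $u$ is an eigenfunction on $\Omega_2$. It is therefore real analytic on the connected set $\Omega_2$. Since it vanishes on the open set $\Omega_2\setminus\overline\omega$, that set is empty. Thus $\Omega_2\subset\interior\overline\omega=\omega$.

(4) By Theorem~\ref{thm:structure}, each of the two sets contains a copy of the other, so $|\Omega_1|=|\Omega_2|<\infty$. By (1) applied to $\widetilde U$, they are congruent. Hence $\Omega_1$ is regular in measure, and (1) applies to $U$.
\end{proof}

For invertible $U$, the equality of the dimensions need not be assumed. In \cite[Corollary~4.7]{ak} it is derived from Weyl's law, for bounded Dirichlet regular sets. We use instead the consequence of Brouwer's invariance of domain that a non-empty open subset of $\R^m$ admits a continuous injection into $\R^n$ only if $m\leq n$.

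\begin{corollary}
Let $\Omega_1\subset\R^{d_1}$ and $\Omega_2\subset\R^{d_2}$ be open, with $\Omega_1$ connected, and let $U:C_0(\Omega_1)\to C_0(\Omega_2)$ be a bounded invertible linear operator satisfying {\rm (a)} and {\rm (b)}. Then $d_1=d_2$ and $U$ has the form \eqref{eq:form}.
\end{corollary}

\begin{proof}
As $U$ is surjective, in Lemma~\ref{lem:form} we have $W=\Omega_2$ and $\tau$ is injective. So $d_2\leq d_1$. Since $Uf\cdot Ug=h\cdot U(fg)$ and $U$ is injective, $U^{-1}$ also satisfies (a), and the same argument gives $d_1\leq d_2$. Now apply Theorem~\ref{thm:congruence}(2).
\end{proof}

\end{document}
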